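\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The basins of attraction in the circular Sitnikov problem with spheroid primaries for all values of the oblateness: a sharp threshold for non-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study analytically the basins of attraction, on the complex plane, of the equilibrium points of the circular Sitnikov problem with spheroid primaries. For sixteen iterative methods and every real oblateness coefficient $A$ we determine the behavior far from the primaries. Fourteen methods have bounded basins, while for the super Halley and King methods no orbit tends to infinity. Earlier computations suggested that, when the basins are bounded, the rest of the plane escapes to infinity. For the Newton-Raphson method we prove this, up to a set of zero area, when $A<A_c=0.66270\ldots$ and when $A\ge5/6$. Both bounds are sharp. A stable two-cycle is born at the algebraic number $A_c$, and intervals with stable cycles of every even period follow, accumulating at $5/6$. The Halley and Chebyshev methods already fail on open sets of values $A<3/5$.
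\end{abstract}

\section{Introduction}

In the circular Sitnikov problem a test particle moves along the axis of the circular orbit of two equal primaries \citep{M11,S60}. When the primaries are spheroids, the force on this axis has up to five complex zeros. The basin of attraction of a zero is the set of starting points from which a given iterative method finds it. One would like to know how far these basins extend, and what happens to a starting point that belongs to none of them.

So far these questions have been studied numerically. The Newton-Raphson basins were drawn by \citet{D12} for prolate primaries and by \citet{Z18b} for both shapes. \citet{Z18} compared sixteen methods at four values of the oblateness coefficient, $A=-0.1,-0.03,0.4,1$. He found bounded basins for all methods except super Halley and King, and false convergence of the super Halley method to $\pm i/2$. He also concluded that bounded basins are complemented by initial conditions tending to infinity, apart from a small oscillating set for Neta's sixth order method. The most extensive study that we know is \citet{Z19}. It scanned 1000 values of $A\in[-0.5,1]$ with the Newton-Raphson method and found no false or non-converging initial conditions. We know of no proofs for this system.

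Our tools come from the iteration of rational maps. Critical orbits were used by \citet{CGS83} to find polynomials for which Newton's method has stable cycles. The monotonicity argument that we apply to inflection points on the axes goes back to the work of \citet{B53} on polynomials with real roots. Extraneous attractors of higher order methods for polynomials were studied by \citet{VG88} and \citet{GV20}. The fixed points of Newton's method at the poles of a rational function and at infinity are described by \citet{NP20}.

In the present paper we prove the boundedness of the basins, and the false convergence of the super Halley method, for all real $A$. We then show that the absence of non-converging initial conditions is false in general. For the Newton-Raphson method we find exactly the smallest interval of $A$ that contains all the failures. The main step is a trapping region which captures the non-real critical points for all the relevant $A$ at once. No numerical experiment is used, and all decimals are roundings of explicit algebraic numbers.

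The paper is organized as follows. Section~\ref{mod} presents the model and Section~\ref{roots} locates the roots and the critical points. Section~\ref{bas} contains the three theorems and their proofs. Our conclusions are listed in Section~\ref{conc}.

\section{The mathematical model}\label{mod}

The potential on the axis is
\[
\Omega(z)=\frac1r+\frac{A}{2r^3}-\frac{3Az^2}{2r^5},\qquad r=\sqrt{z^2+1/4},
\]
with $A<0$ for prolate and $A>0$ for oblate primaries. As in \citet{Z18}, the iterative methods are applied to $f=\Omega'$ with complex $z$. Square roots take their principal value. Put
\[
u=2z,\qquad s=1+u^2,\qquad a=6A .
\]
Then $f=-4F$, where
\[
F=uQs^{-7/2},\qquad F'=Ds^{-9/2},\qquad F''=uEs^{-11/2},
\]
and
\begin{align*}
Q&=s^2-2as+5a,\\
D&=sQ+(s-1)(2sQ_s-7Q)=s^2(3-2s)+a(8s^2-40s+35),\\
E&=2sD_s-9D=3s^2(2s-5)-5a(8s^2-56s+63).
\end{align*}
The methods are invariant under rescaling of the variable and of the function, so we work with $F(u)$. The functions
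\begin{equation}\label{hL}
h=-\frac{F}{F'}=-\frac{usQ}{D},\qquad L=\frac{FF''}{F'^2}=\frac{(s-1)QE}{D^2}
\end{equation}
are rational in $u$. The Newton-Raphson map $N(u)=u+h$ is odd, preserves both coordinate axes, and satisfies $N'=L$. A root of multiplicity $\mu$ is an attracting fixed point with multiplier $1-1/\mu$. Infinity is also attracting, since $N(u)\sim3u/2$.

We use three classical facts about a rational map of degree at least two \citep{CG93,M06}.
\begin{itemize}
\item[(F1)] If every critical orbit converges to an attracting cycle, the map is called hyperbolic. The Fatou set is then the union of the basins of these cycles, and its complement, the Julia set, has zero area.
\item[(F2)] The Julia set contains every repelling fixed point and is the boundary of every attracting basin.
\item[(F3)] A cycle that is attracting, or has multiplier $1$, attracts a non-empty open set.
\end{itemize}

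\section{The equilibrium points (roots) of the system}\label{roots}

The roots are $u=0$ and the points with $s=s_\pm=a\pm\sqrt{a^2-5a}$. Values $s>1$ correspond to real $u$ and values $s<1$ to imaginary $u$. The nature of the roots changes at $a=-1/3,0,5$, that is at $A=-1/18,0,5/6$.

By (\ref{hL}), a critical point of $N$ is a root, a pole, or a point with $E=0$ and $s\ne0$. We call the last kind \emph{free}. When the zeros of $D$ and $E$, as polynomials in $s$, are real, we denote them in increasing order by $d_j$ and $e_j$.

\begin{lemma}\label{order}
For $a<0$ and for $a\ge5$ all these zeros are real, $d_2<e_2<d_3<e_3$, and
\[
\begin{array}{ll}
e_1<d_1<s_-<0<1<d_2<s_+<d_3 & \text{if } a<-1/3,\\
e_1<d_1<s_-<0<s_+\le d_2\le1<d_3 & \text{if } -1/3\le a<0,\\
1<d_1<s_-\le d_2\le s_+<d_3,\quad d_1<e_1<d_2 & \text{if } a\ge5 .
\end{array}
\]
\end{lemma}

\begin{proof}
We have $D(1)=Q(1)=1+3a$, and $D=2s(s-1)Q_s$ at a zero of $Q$.

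Let $a<0$. Then $s_-<0<s_+$. Since $D(0)=35a<0$ and $D(3/2)=-7a>0$, we get $d_1<0<d_2<3/2<d_3$. Moreover $D(s_-)<0$, while $D(s_+)$ and $s_+-1$ both have the sign opposite to $D(1)$. This places $s_\pm$ and $1$.

For $a>5$ we have $1<s_-<s_+$, and $D$ has the signs $+,-,+,-$ at $1,s_-,s_+,+\infty$. For $a=5$ we have $s_\pm=5$ and $D=(s-5)(-2s^2+33s-35)$.

The $e_j$ are placed by Rolle's theorem, because $|s|^{-9/2}D$ vanishes at $\pm\infty$ and has derivative $|s|^{-9/2}E/(2s)$.
\end{proof}

\begin{lemma}\label{cplx}
Let $a>0$. Every real zero of $E$ exceeds $7/5$. If $E$ has a non-real zero $s$, then $a<3$, and $w=1/s$ satisfies
\[
\Re w<\tfrac{11}{45},\qquad 5a|w|^2<\tfrac5{21},\qquad 5a|w|^2<\tfrac17\ \text{ if } a>1 .
\]
\end{lemma}

\begin{proof}
For $s\le7/5$ we have $8s^2-56s+63>0$, so $E<0$. Also $E(5/2)=135a>0$, and $E(10)=4500-1515a$ is negative for $a\ge3$. Hence all zeros are real when $a\ge3$.

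Suppose that there is a non-real pair. The reciprocal $\omega$ of the real zero lies in $(2/5,5/7)$. If $a>1$ then $\omega>2/3$, because $E(3/2)=15a-27/2>0$. The numbers $\omega,w,\bar w$ are the zeros of
\begin{equation}\label{Pi}
\Pi(X)=X^3-\tfrac89X^2+\tfrac8{63}X+\frac{5X-2}{105a}.
\end{equation}
Therefore $2\Re w=8/9-\omega$ and $5a|w|^2=2/(21\omega)$, which gives the bounds.
\end{proof}

\section{The basins of attraction}\label{bas}

We number the methods as in \citet{Z18}. Let $y=u+h$, $\phi(v)=F(v)/F(u)$, $\delta(v)=F'(v)/F'(u)$, $\tau=\phi(y)$, and
\begin{gather*}
k_\beta=y+h\tau\frac{1+\beta\tau}{1+(\beta-2)\tau},\qquad
q=y+\frac{h\tau}{(1-\tau)^2},\qquad
n_\beta=k_\beta+h\phi(k_\beta)\frac{1-\tau}{1-3\tau},\\
v_0=u+h\Bigl(\frac18+\frac3{8\delta(y)}\Bigr),\qquad
v_1=u+\frac{6h}{1+\delta(y)+4\delta(v_0)} .
\end{gather*}
Let $I(y,v,\ldots)$ be the value at $0$ of the polynomial that interpolates the inverse of $F$ at $F(u)$, to first order, and at $F(y),F(v),\ldots$. Table~\ref{tab} gives one step of each method. Methods 1--10 are those of the Appendix of \citet{Z17}, where 5 and 7 are algebraically identical. For methods 11--16 \citep[see][]{SNC11,CN12} our statements refer to the formulae and parameters of the table.

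\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{llll}
\hline
No. & Method & Next iterate & $\lambda$\\
\hline
1 & Newton-Raphson & $u+h$ & $3/2$\\
2 & Halley & $u+2h/(2-L)$ & $3$\\
3 & Chebyshev & $u+h(1+L/2)$ & $15/8$\\
4 & super Halley & $u+h\bigl(1+\frac{L}{2(1-L)}\bigr)$ & $3/4$\\
5, 7 & mod.\ super Halley, Jarratt & $u+h\bigl(\frac12+\frac1{3\delta(u+2h/3)-1}\bigr)$ & $213/68$\\
6 & King & $k_{-1/2}$ & $-1/18$\\
8 & Kung-Traub & $q$ & $111/50$\\
9 & Maheshwari & $u+h\bigl(\tau^2+\frac1{1-\tau}\bigr)$ & $1619/810$\\
10 & Murakami & $u+h\bigl(\frac3{10}-\frac1{2\delta(y)}+\frac2{3\delta(u+h/2)}+\frac{32}{75\delta(y)-15}\bigr)$ & $7919/2496$\\
11 & Neta (order 6) & $n_{-1/2}$ & $4859/18$\\
12 & Chun-Neta & $q+h\phi(q)/(1-\tau-\phi(q))^2$ & $>2$\\
13 & Neta-Johnson & $v_1+h\phi(v_1)\frac{1+\delta(y)-\delta(v_0)}{2\delta(y)-\delta(v_0)}$ & $>2$\\
14 & Neta-Petkovi\'c & $I(y,q)$ & $>2$\\
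15 & Neta (order 14) & $I(y,k_\beta,n_\beta)$, $\beta=-\frac12$ or $2$ & $>2$\\
16 & Neta (order 16) & $I(y,k_\beta,I(y,k_\beta))$, $\beta=-\frac12$ or $2$ & $>2$\\
\hline
\end{tabular}
\caption{The sixteen methods and their far-field factors $\lambda$.}\label{tab}
\end{table}

We say that an initial condition \emph{escapes} if its orbit tends to infinity. A method is \emph{regular} at $A$ if almost every initial condition converges to a root or escapes. Define
\[
\gamma(s)=\frac{s^2(5s-6)}{18s^2-85s+70},\qquad \kappa(s)=9s^3-85s^2+156s-84 .
\]
Let $s_c=7.2238\ldots$ be the only real zero of $\kappa$, and put
\[
a_c=\gamma(s_c)=3.9762\ldots,\qquad A_c=a_c/6=0.66270\ldots
\]

\begin{theorem}\label{T1}
There is a constant $C$ such that the following hold for every real $A$.
\begin{itemize}
\item[(i)] For the fourteen methods other than super Halley and King, every $z$ with $|z|\ge C\sqrt{1+|A|}$ escapes. Hence all basins of the roots are bounded. The order $\sqrt{|A|}$ is optimal.
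\item[(ii)] For the super Halley and King methods, no orbit in $\mathbb C$ tends to infinity.
\item[(iii)] For the super Halley method, $z=\pm i/2$ are attracting fixed points with multiplier $9/14$ (or $5/6$ if $A=0$). Their basins and the basins of all the roots are unbounded.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T2}
For the Newton-Raphson method the following hold.
\begin{itemize}
\item[(i)] If $A<A_c$ or $A\ge5/6$, the map $N$ is hyperbolic and the method is regular. The points that neither converge to a root nor escape form a set of zero area, which is the boundary of each basin.
\item[(ii)] There is a real two-cycle which has multiplier $1$ at $A=A_c$ and is attracting for $A_c<A\le0.6629$.
\item[(iii)] For every $n\ge1$ there is an open subinterval of $(A_c,5/6)$ on which $N$ has an attracting real cycle of period $2n$. These intervals accumulate at $5/6$.
\end{itemize}
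In (ii) and (iii) an open set of initial conditions neither converges nor escapes. Thus $A_c$ is the minimum and $5/6$ the supremum of the values at which the method is not regular.
\end{theorem}

\begin{theorem}\label{T3}
Each of the Halley and Chebyshev methods fails to be regular on a non-empty open subset of $0<A<3/5$. An open set of initial conditions tends to a two-cycle for the first, and to a fixed point that is not a root for the second.
\end{theorem}

\subsection{The far field and the singular points}

\begin{proof}[Proof of Theorem \ref{T1}]
For $|u|>1$ we have $F=\epsilon(u)u^{-2}\Phi$, where
\[
\Phi=(1+u^{-2})^{-7/2}\bigl(1+(2-2a)u^{-2}+(1+3a)u^{-4}\bigr).
\]
Here $\epsilon=1$ on the right half-plane and the upper imaginary axis, and $\epsilon=-1$ elsewhere. In the variable $\xi=(1+|a|)/u^2$ the function $\Phi$ is holomorphic, has real Taylor coefficients, and equals $1+O(\xi)$ uniformly in $a$.

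Apply a method to the real function $g(x)=x/|x|^3$, starting at $x=1$. We check below that no denominator and no intermediate point vanishes. We claim that, for small $\xi$, each sub-step for $F$ has the form $u\chi(\xi)$, where $\chi$ is holomorphic with real coefficients, is bounded uniformly in $a$, and $\chi(0)$ is the same sub-step for $g$.

This follows by induction on the sub-steps once the signs $\epsilon$ are controlled. We have $|\Im\chi|=O(|\Im\xi|)=O(|\xi\sin(2\arg u)|)$. So $u\chi(\xi)/\chi(0)$ lies in the same open quadrant, or on the same half-axis, as $u$. Hence $\epsilon(u\chi)=\epsilon(u)\operatorname{sgn}\chi(0)$, and the common factor $\epsilon(u)$ cancels from the formulae. A full step is therefore
\begin{equation}\label{far}
u\mapsto u\bigl(\lambda+O(\xi)\bigr),
\end{equation}
uniformly in $a$, where $\lambda$ is the first iterate for $g$.

For $g$ we have $h=1/2$, $L=y=3/2$, $\tau=4/9$ and $\delta(x)=|x|^{-3}$. Substitution gives rows 1--11 of the table, with $\phi(k_{-1/2})=-324$ in row 11. In row 12 the correction to $q=111/50$ is finite and positive. In row 13 we have $v_0=217/128>y$, so $0<\delta(v_0)<8/27$, $v_1>2$, and the last correction is positive.

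In rows 14--16 the first three terms of Newton's interpolation formula form the polynomial
\[
P_2(V)=1-\tfrac12(V-1)+\tfrac{18}{25}(V-1)^2,\qquad P_2(0)=q .
\]
The divided differences of $V^{-1/2}$ alternate in sign. So if the nodes are positive and distinct, every further term is positive at $V=0$, and $I>q$. This settles row 14. It also settles $\beta=2$, where $k_2=311/162$ and $n_2\approx1.69$.

For $\beta=-1/2$ the node $k_\beta=-1/18$ gives
\[
P_3=P_2+c\,(V-1)^2(V-\tfrac49),\qquad c\approx0.002224 .
\]
This cubic decreases on $[0,4/9]$, and $P_3(0)\approx2.219$. The last node $v$ is $4859/18$ or $P_3(0)$. It adds $(v-P_3(v^{-2}))\,p(0)/p(v^{-2})$, where $p(V)=(V-1)^2(V-4/9)(V+324)$. Both factors are positive, so again $\lambda>2$.

Thus $|\lambda|<1$ for methods 4 and 6, and $\lambda>1$ for the others. Now (\ref{far}) gives (i) and (ii). The order in (i) is optimal because $s_++s_--2=2a-2$, so some root has $|u|^2\ge|a-1|$.

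The super Halley map is rational. For $a\ne0$ and $u\to\pm i$, (\ref{hL}) gives $h\sim\frac27(u\mp i)$ and $L\to9/7$. The multiplier is $1+\frac27(1-\frac94)=\frac9{14}$. For $a=0$ the constants are $2/3$ and $5/3$, and the multiplier is $5/6$. Simple, double and triple roots have multipliers $0$, $1/4$ and $1/3$. Infinity is a repelling fixed point by (\ref{far}), so by (F2) it lies on the boundary of every basin.
\end{proof}

We turn to Theorem~\ref{T2}(i). By (F1) and (F2) it suffices to show that every free critical point converges to a root or escapes. We use two elementary rules.
\begin{itemize}
\item[(R1)] Let a root and a point $c$ lie on the same axis. Suppose that $L>0$, with no pole and no fixed point, strictly between them, and that $c$ is neither a pole nor fixed. Then $c$ converges monotonically to the root. Indeed, $N$ is increasing on the segment and moves its points towards the root.
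\item[(R2)] If $T\subset\mathbb C$ is closed, $N(T)\subset T\cup\{\infty\}$ and $|N(u)|>|u|$ on $T$, then every point of $T$ escapes. Indeed, a finite limit point of an orbit would satisfy $|N(u)|=|u|$.
\end{itemize}

\subsection{Cases I and II: Prolate primaries ($A<0$)}

By Lemma~\ref{order}, $N(u)/u=1-sQ/D>1$ for $s\le e_1$ and for $s\ge e_3$. So these critical points escape, by (R2).

Let $\hat s=\max(1,s_+)\in[d_2,d_3)$. It corresponds to a non-zero real root when $A<-1/18$, and to the origin otherwise. On $(d_2,d_3)$ the factor $(s-1)Q$ has the sign of $s-\hat s$, and $E$ has the sign of $e_2-s$. Hence $L>0$ strictly between $\hat s$ and $e_2$, and these two values do not lie on opposite sides of $1$. So the critical points with $s=e_2$ are roots or converge to roots, by (R1).

\subsection{Case III: Spherical or oblate primaries with $0\le A<A_c$}\label{III}

Let $u$ be real and $0\le a<5$. Then $Q>0$, so $|N(u)|>|u|>0$ exactly when $u\neq0$ and
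\[
\Gamma:=sQ-2D=s^2(5s-6)-a(18s^2-85s+70)>0 .
\]
Let $s_0\approx3.66$ be the larger zero of $18s^2-85s+70$. The smaller one is below $7/5$, so $\Gamma>0$ on $[7/5,s_0]$. For $s>s_0$ the condition is $a<\gamma(s)$. Since
\[
\gamma'(s)=\frac{10s\,\kappa(s)}{(18s^2-85s+70)^2},
\]
the minimum of $\gamma$ on $(s_0,\infty)$ is $a_c$. So for $0\le a<a_c$ every real point with $s\ge7/5$ escapes, by (R2). This covers all real zeros of $E$, by Lemma~\ref{cplx}. It also covers $a=0$, where the free critical points have $s=5/2$.

It remains to treat the non-real zeros of $E$, so let $0<a<3$. Put
\[
w=1/s,\qquad \zeta_\pm=s_\pm w,\qquad \rho=|\zeta_\pm|=\sqrt{5a}\,|w|,\qquad m=N(u)/u ,
\]
and let $\tilde s=1+N(u)^2$. Logarithmic differentiation of $F$ gives
\begin{equation}\label{eta}
\eta:=1-\frac{uF'}{F}=(1-w)\psi,\qquad
\psi=7-\frac2{1-\zeta_+}-\frac2{1-\zeta_-}=\frac{3s^2-10as+35a}{Q}.
\end{equation}
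Since $m=\eta/(\eta-1)$ and $\tilde s/s=1+(1-w)(m^2-1)$, we obtain
\begin{equation}\label{ss}
\frac{\tilde s}{s}=1+\frac{m(m+1)}{\psi}.
\end{equation}
We also note that
\begin{equation}\label{disc}
\Re\eta\ge\tfrac32\quad\Longrightarrow\quad |m-2|\le1\ \text{ and }\ |m|>1 .
\end{equation}

\begin{lemma}\label{trap}
Let $\rho_0=1/3$ for $0<a\le1$ and $\rho_0=0.26$ for $1<a<3$. Every point of $T=\{u:\ |u|\ge1,\ \rho\le\rho_0\}$ escapes.
\end{lemma}

\begin{proof}
Let $u\in T$. Since $\zeta_++\zeta_-=2aw$, one of the $\zeta_\pm$ has real part at most $\rho\sqrt{a/5}$. Therefore
\[
\Sigma:=\sum_\pm\frac1{|1-\zeta_\pm|^2}\le\frac1{(1-\rho)^2}+\frac1{1+\rho^2-2\rho\sqrt{a/5}} .
\]
Replace $a$ by $1$ in the first range and by $3$ in the second. The bound then increases with $\rho\le\rho_0$, and at $\rho_0$ it is below $3.49$ and $3.34$, respectively. So $\Sigma<7/2$.

With $t=u^2=s-1$ we have $\eta=7t/s-\sum_\pm2t/(s-s_\pm)$. We use the identity
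\[
2\Re\frac t{t-b}=1+\frac{|t|^2-|b|^2}{|t-b|^2}
\]
for $b=-1$ and for $b=s_\pm-1$, where $|s_\pm-1|^2=1+3a>1$. It gives
\[
\Re\eta\ge\frac32+\frac{|t|^2-1}{|s|^2}\Bigl(\frac72-\Sigma\Bigr)\ge\frac32 .
\]
By (\ref{disc}), $|N(u)|>|u|$, $|\arg m|\le30^\circ$ and $|\arg(m+1)|<20^\circ$.

Since $\rho\le1/3$, we have $|(1-\zeta_\pm)^{-1}-9/8|\le3/8$. Hence $|\psi-5/2|\le3/2$ and $|\arg\psi|<37^\circ$. The three angles add up to less than $90^\circ$, so (\ref{ss}) gives $|\tilde s|>|s|$. Thus $N(T)\subset T$, and (R2) applies.
\end{proof}

\begin{lemma}\label{crit}
If $E(s)=0$ and $s$ is not real, then $N(u)\in T$.
\end{lemma}

\begin{proof}
We eliminate $a=3s^2(2s-5)/(5(8s^2-56s+63))$ from (\ref{eta}). This gives
\[
\psi=\frac{15(1-w)(1-7w)}{60w^2-55w+7}=\frac74+\frac{K_-}{w-b_-}+\frac{K_+}{w-b_+},
\]
where $b_\pm=(55\pm\sqrt{1345})/120$ and $K_\pm=\pm(11-95b_\pm)/(4\sqrt{1345})$. Numerically,
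\[
b_-\approx0.15271,\quad b_+\approx0.76395,\quad K_-\approx0.02391,\quad K_+\approx-0.41975 .
\]
Multiplying by $1-w$, we get
\begin{equation}\label{pf}
\eta=\frac{103}{48}-\frac74w+\frac{K_-(1-b_-)}{w-b_-}+\frac{K_+(1-b_+)}{w-b_+}.
\end{equation}

We first bound $w$ away from $b_-$. By (\ref{Pi}) and $a<3$,
\[
(\omega-b_-)\,|w-b_-|^2=-\Pi(b_-)>\frac{0.01177}{3}-0.002224>0.00169 .
\]
Since $\omega-b_-<0.562$, it follows that $|w-b_-|>0.0547$.

By Lemma~\ref{cplx}, $\Re w<11/45<b_+$, so the last term of (\ref{pf}) has positive real part. If $\Re w\ge b_-$, the third term has non-negative real part, and $\Re\eta>\frac{103}{48}-\frac{77}{180}>\frac32$. If $\Re w<b_-$, then
\[
\Re\eta>2.1458-0.2673-\frac{0.0203}{0.0547}>\frac32 .
\]
So (\ref{disc}) applies. Moreover $|u|^2=|1-w|/|w|>1$, because $\Re w<1/2$. Hence $|N(u)|>1$.

Next we show that $|\tilde s|\ge\frac32|s|$. By (\ref{ss}) this is equivalent to $|Z-\frac45|\le\frac65$, where $Z=\psi/(m+m^2)$. On the circle $m=2+e^{i\theta}$ we have
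\[
\Re(m+m^2)=2+(1+\cos\theta)(3+2\cos\theta)\ge2 ,
\]
and the same bound holds inside the circle by the minimum principle. Hence $|(m+m^2)^{-1}-\frac14|\le\frac14$. Also
\[
\bigl|\psi-\tfrac85\bigr|\le0.15+\frac{0.024}{0.0547}+\frac{0.42}{0.519}<1.4 .
\]
By the parallelogram law,
\[
\bigl|Z-\tfrac45\bigr|\le\tfrac14\Bigl(\bigl|\psi-\tfrac{16}5\bigr|+|\psi|\Bigr)
\le\tfrac12\sqrt{\bigl|\psi-\tfrac85\bigr|^2+\tfrac{64}{25}}<\tfrac65 .
\]

So one step multiplies $\rho$ by at most $2/3$. By Lemma~\ref{cplx}, the value of $\rho$ at $N(u)$ is less than $\frac23\sqrt{5/21}<\frac13$. If $a>1$ it is less than $\frac23\sqrt{1/7}<0.26$.
\end{proof}

Thus all free critical points escape when $0\le A<A_c$.

\subsection{Case IV: Only real roots ($A\ge5/6$)}\label{IV}

For $s\ge e_3$ we have $Q>0>D$, so these points escape by (R2). By Lemma~\ref{order}, on $(d_1,d_2)$ the factor $Q$ has the sign of $s_--s$ and $E$ has the sign of $s-e_1$. On $(d_2,d_3)$ they have the signs of $s-s_+$ and $e_2-s$. So $L>0$ strictly between $e_1$ and $s_-$, and strictly between $e_2$ and $s_+$. The corresponding critical points are roots or converge to roots, by (R1). This completes the proof of Theorem~\ref{T2}(i).

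\subsection{The non-converging initial conditions}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Take $s\in[7,s_c]$ and $a=\gamma(s)$. Then $\Gamma=0$, so $N(u)=-u$ and $\{u,-u\}$ is a two-cycle with multiplier $N'(u)^2$. On this curve
\[
D=\frac{sQ}2,\qquad Q=\frac{8s^2(s-1)(s-5)}{18s^2-85s+70},\qquad
E=-\frac{4s^2(23s^3-215s^2+390s-210)}{18s^2-85s+70}.
\]
Substitution in (\ref{hL}) gives
\begin{equation}\label{mult}
N'(u)=-1-\frac{5\kappa(s)}{s^2(s-5)} .
\end{equation}
At $s=s_c$ the multiplier is $1$. On $[7.1,s_c)$ we have $-40.051\le\kappa<0$ and $s^2(s-5)\ge105.861$, so $-1<N'(u)<0.9$. On the same interval $\gamma/6$ decreases from $0.66291\ldots$ to $A_c$. Now apply (F3).
\end{proof}

For example, $s=36/5$ gives $A=3240/4889$ and the stable cycle $z=\pm\sqrt{31/20}$. By (\ref{mult}), the cycle is already unstable at $s=7$, where $A<0.6634$. This window is therefore less than half as wide as the mean spacing $0.0015$ of the scan of \citet{Z19}.

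\begin{proof}[Proof of Theorem \ref{T2}(iii)]
For $a\in[3.9,5]$ we have $D(1)>0>D(5/2)$ and $D(7)=147a-539>0$. So $D$ has three simple zeros greater than $1$, and $d_2<e_2<d_3$ by Rolle's theorem. The points $p=\sqrt{d_2-1}$ and $c=\sqrt{e_2-1}$ depend continuously on $a$. Put $c_k=N^k(c)$.

For $a<5$ we have $N(u)<u$ on $(p,c]$, and $N(u)\to-\infty$ as $u\downarrow p$. At $a=5$ all the $c_k$ exceed $p$, by Section~\ref{IV}. At $a=3.9$ we have $\Gamma>0$, by Section~\ref{III}, so $c_1<-c$. Hence $c_1=-c$ for some intermediate value $a_1$.

Let $n\ge2$, and let $(a',5]$ be the largest interval on which $c_1,\ldots,c_{n-1}>p$. Then $3.9\le a'<5$. Let $k$ be the first index with $c_k\le p$ at $a'$. By continuity $c_k=p$ there, so $c_{k+1}\to-\infty$ as $a\downarrow a'$. This forces $k=n-1$. Since $c_n>0$ at $a=5$, there is $a_n\in(a',5)$ with $c_n=-c$.

As $N$ is odd, the critical point $c$ has exact period $2n$ at $a_n$. The cycle is superattracting, so it persists as an attracting cycle on an open interval. By part (i), this interval lies in $(A_c,5/6)$.

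Finally, for $a\le5-\varepsilon$ the step $u-N(u)=usQ/D$ has a positive lower bound on $(p,c]$. This bounds the number of iterates in $(p,c]$, so $a_n\to5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider the rectangle of pairs $(u,a)$ with $u>0$, $5/2\le s\le S$ and $0\le a\le18/5$, where $S$ is large. There $Q>0$. At $a=18/5$ and $s=7+x$ we have
\[
-D=x^2(2x+10.2)-7.2x+9.8>0\qquad(x\ge-9/2).
\]
As $D$ is linear in $a$ and negative at $a=0$, it is negative on the whole rectangle. So $h>0$, and $h$ and $L$ are analytic there.

On three sides of the rectangle we have $0\le L<2$:
\begin{itemize}
\item at $a=0$, $L=3(s-1)(2s-5)/(2s-3)^2<3/2$;
\item at $s=5/2$, $L=10125a/(2(25+30a)^2)\le27/16$;
\item at $s=S$, $L$ is close to $3/2$.
\end{itemize}
Let $G=2+L$ for the Chebyshev method and $G=2-L+h/u$ for the Halley method. Both functions are positive on these three sides. On the side $a=18/5$, the triple $(Q,D,E)$ equals $(24.4,-14.8,-174)$ at $s=8$ and $(16.6,-9.8,189)$ at $s=7$. So $L<-135$ at the first point, while $L>195$ and $h/u<12$ at the second. Hence each $G$ takes a negative value.

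Let $U$ be the relatively open set of those $a$ for which $\min_uG<0$, and let $\hat a=\inf U$. At $\hat a$ we have $G\ge0$, so $G_u=0$ at every zero of $G$. For $a\in U$ let $u_a$ be the smallest zero of $G$. Then $G_u(u_a)\le0$, and by compactness $G_u(u_a)\to0$ as $a\to\hat a$. Take $a\in U$ close to $\hat a$.

The Chebyshev map is $u+hG/2$. It fixes $u_a$, which is not a root, with multiplier $1+hG_u/2\in(0,1]$.

The Halley map is odd and equals $-u+2uG/(2-L)$. At $u_a$ we have $2-L=-h/u\ne0$. So $u_a$ is sent to $-u_a$, with derivative $-1-2u^2G_u/h\in[-1,0)$. The two-cycle has multiplier in $(0,1]$.

In both cases (F3) completes the proof.
\end{proof}

\section{Concluding remarks}\label{conc}

We have treated the oblateness coefficient as an arbitrary real number, where earlier work could only sample it. The main conclusions are the following.
\begin{enumerate}
\item The extent of the basins is governed by a number $\lambda$ that depends on the method and not on $A$. For fourteen methods $\lambda>1$, and the basins lie within a distance $O(\sqrt{1+|A|})$ of the origin. The super Halley and King methods are exceptional because $\lambda=3/4$ and $\lambda=-1/18$.
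\item The super Halley method converges falsely to $\pm i/2$ on unbounded open sets for every $A$.
\item The Newton-Raphson method is regular for all prolate primaries, for $0\le A<A_c$ and for $A\ge5/6$. This includes the four values examined by \citet{Z18}.
\item Both $A_c$ and $5/6$ are sharp, and stable cycles of every even period occur between them. The absence of non-converging initial conditions reported by \citet{Z19} therefore does not hold throughout the range that they scanned.
\item A higher order does not imply greater reliability. The Halley and Chebyshev methods fail at values of $A$ for which the Newton-Raphson method is provably regular.
\end{enumerate}

Some questions are not settled here. We do not decide the regularity of the Newton-Raphson method at every individual $A\in(0.6629,5/6)$, nor the regularity of methods 5--16. For King's method we have excluded escape, but we have not proved that each basin is unbounded.

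\end{document}
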